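# Approximating the Best $r$-Round Solution for Stochastic Covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In stochastic covering problems one probes random items, at a cost, until their realizations cover a submodular function. Slow probes have to be organized into a few rounds. The known $r$-round algorithms are measured against the fully adaptive optimum and lose a factor of about $Q^{1/r}$ or $s^{1/r}$, where $Q$ is the target value and $s$ is the number of scenarios. They can lose a polynomial factor even when an excellent $r$-round solution exists. We study the question: *how well can the best $r$-round solution itself be approximated?*

For every fixed $r$ we obtain a logarithmic ratio, which is optimal up to a constant, for stochastic set cover and for scenario submodular cover. The algorithms use no extra rounds and always achieve coverage, even if each round is a parallel batch. In particular, the best decision tree with $r$ batches of tests has an $O(r\log s)$-approximation in time polynomial in the input size and $r$. For general submodular functions and independent items, we show that already the best two-round solution is Label Cover-hard to approximate.

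## 1 Introduction

A physician orders tests until a single diagnosis remains. An engineer deploys unreliable sensors until a region is monitored. Both face a *stochastic submodular cover* problem: each item has a cost and a random realization, and items are probed until their realizations bring a submodular function to its maximum value $Q$. The items may be independent, as with the sensors. They may also be correlated through one of $s$ explicit scenarios, as with the diagnoses.

A laboratory may take days to answer, so the physician can afford only a few rounds of tests. There are two standard models of a round. In the *set-based* model, a batch of items is probed in parallel. In the *permutation* model, a list is fixed in advance and probed until a stopping rule applies.

Agarwal, Assadi and Khanna [AAK19] and Ghuge, Gupta and Nagarajan [GGN21] compared $r$ permutation rounds with full adaptivity. In the worst case the loss is about $Q^{1/r}$ for independent items and about $s^{1/r}$ for correlated items. For set-based solutions that must always cover the function, the loss is not bounded by any function of $Q$, so these papers let such solutions fail with some probability.

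These results describe the worst instance. They do not tell the physician how to use two rounds well on the instance at hand.

For example, take $s=4^k$ equally likely scenarios and unit costs. One item reveals $k+1$ bits of the scenario, and a second reveals the other $k-1$. Each scenario also has a private item, which is the only one that covers the function in that scenario. Two rounds suffice to pay $3$. The two-round algorithm of [GGN21] ends its first round after the first item, because fewer than $\sqrt s$ scenarios remain, and then pays $\Omega(\sqrt s)$.

This leads to our question: *given an instance and a number $r$, can we efficiently find an $r$-round solution that is nearly as cheap as the best one?*

### 1.1 Results and Techniques

Let $m$ be the number of items and $c_{\max}$ the largest cost. Let $\mathrm{OPT}_r^{\rm set}$ and $\mathrm{OPT}_r^{\rm perm}$ be the least expected costs of $r$-round solutions in the two models. Both these benchmarks and our solutions cover the function with probability one.

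**Theorem 1.1 (Independent Items).** For every $r\ge1$, stochastic set cover on $Q$ objects has randomized $r$-round solutions that can be executed in time $(mQc_{\max})^{O(r)}$ and have expected cost

- (a) $O(r\log Q)\cdot \mathrm{OPT}_r^{\rm perm}$ in the permutation model;
- (b) $O(\log(Qmc_{\max}))\cdot \mathrm{OPT}_r^{\rm set}$ in the set-based model.

For correlated items we handle every monotone submodular function, and the exponent of the running time does not depend on $r$.

**Theorem 1.2 (Correlated Items).** Given an instance of scenario submodular cover and any $r\ge 1$, one can compute in expected polynomial time an $r$-round solution of expected cost

- (a) $O(r\log s+\log Q)\cdot \mathrm{OPT}_r^{\rm set}$ in the set-based model;
- (b) $O(r^2\log s+r\log Q)\cdot \mathrm{OPT}_r^{\rm perm}$ in the permutation model.

For fixed $r\ge2$, the best earlier ratios that we know against $\mathrm{OPT}_r^{\rm perm}$ are those inherited from the comparison with full adaptivity: $O(Q^{1/r}\log Q)$ and $O(s^{1/r}(\log s+r\log Q))$ [GGN21]. We know of no earlier general guarantee against $\mathrm{OPT}_r^{\rm set}$ for $r\ge 2$.

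With deterministic items both problems contain set cover, whatever the value of $r$. Hence, for fixed $r$, the ratios $O(\log Q)$ of Theorem 1.1(a) and $O(\log (sQ))$ of Theorem 1.2 are optimal up to constants unless P = NP [DS14]. Switching to [GGN21] when $r\ge 2\lceil\log_2 s\rceil$ makes the ratio of Theorem 1.2(b) polylogarithmic for all $r$.

The two theorems cover all four applications considered in [GGN21] (see §8). The remaining case, a general submodular function with independent items, behaves differently.

**Theorem 1.3 (Lower Bound).** Fix $r\ge2$ and $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{\mathrm{polylog}\,n})$, no algorithm running in time $\mathrm{poly}(m,Q,c_{\max})$ approximates the best $r$-round solution for stochastic submodular cover with independent items within a factor $2^{\log^{1-\varepsilon}Q}$. This holds in both models.

Three questions remain open:

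- Is the dependence on $r$ in our ratios necessary?
- Can the exponent of the running time in Theorem 1.1 be made independent of $r$?
- Can a few extra rounds circumvent Theorem 1.3?

#### 1.1.1 Techniques

The main task is to find a lower bound that is sensitive to the number of rounds. The obstacle is that the choices in one round determine what is known in the next, so the solutions have no evident convex description.

For independent items, we let the algorithm fail at a penalty and name an uncovered object as a *witness*. The distribution of the witness assigns weights to objects and prices to items. We choose each round to be a best response to the prices that it itself induces. The weights then lower bound the optimum for *every subset* of the objects, up to an error term. This stronger statement can be carried from $k-1$ rounds to $k$ rounds with no multiplicative loss. A randomized rent-or-buy rule decides when a round ends.

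For correlated items, we write a linear program with one fractional batch for each round and scenario. Its constraints concern *chains* of scenarios. Suppose that in round $k$ we use the batch intended for scenario $\omega_k$. Then either some batch contradicts a later $\omega_j$, or the true scenario is covered. This alternative is itself a submodular covering condition. Our rounding follows the batch of a scenario compatible with the observations, and a failure of the rounding exposes a violated constraint.

The lower bound uses a submodular function that forces certain items to be probed at some point. The difficulty lies in deciding which of them to probe *early*, and this decision encodes Label Cover.

### 1.2 Related Work

Wolsey [Wol82] gave the logarithmic approximation for deterministic submodular cover. Goemans and Vondrák [GV06] began the study of adaptivity in stochastic set cover.

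Logarithmic approximations were known at both ends of the range of $r$. One permutation round is submodular ranking [AG11, INZ12, JNNR23]. Full adaptivity is treated in [INZ12, HKP21] for independent items and in [GHKL16, NKN20] for scenarios, and logarithmically many rounds give the same ratios up to constants [GGN21].

Restricted benchmarks and batching have been studied for other problems. Examples are fixed-order Pandora's box [CGTTZ20], batched Pandora's box [DKLP26], batch testing of series and threshold systems (see [Ünl25]), and semi-adaptive knapsack [BT26].

Multi-stage stochastic programming gives logarithmic approximations for set cover with a fixed number of stages [SS12, BS18]. There, information arrives regardless of the algorithm's decisions, which makes the natural relaxation convex.

We use several known tools:

- Wolsey's inequalities [Wol82], rounded by a sampling argument in the style of [CCPV07, GL20].
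- The round-or-cut use of the ellipsoid method [CFLP00].
- Online gradient ascent [Zin03].
- The rule of buying with probability rent/price, as in [Mey01].

Our object weights play a role similar to the cost shares of [GPRS04]. The pointer layers in §7 follow the lower-bound instances of [AAK19, GGN21].

## 2 Definitions

Each item $e\in[m]$ has a positive integer cost $c_e$, and $C=\sum_e c_e$. Probing $e$ reveals its realization $X_e$, a random element of a ground set $U$. We write $X(S)$ for the realizations of a set $S$ of items.

The function $f:2^U\to\mathbb Z_{\ge0}$ is monotone and submodular, with $f(\emptyset)=0$ and $f(U)=Q\ge 1$. A set $S$ *covers* $f$ if $f(X(S))=Q$. We assume that $[m]$ always covers $f$.

For a vector $w$ and a set $W$, let $w(W)=\sum_{u\in W}w_u$. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

**Definition 2.1.** An *$r$-round solution* has $r$ rounds, each of which may be empty and may depend on all earlier observations. A set-based round chooses a set of items and probes all of them. A permutation round chooses a list and probes it in order, and may stop at any point on the basis of what it has seen. After round $r$, the function must be covered with probability one.

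An item that has already been probed is skipped. A list may omit items, since they can be appended and never reached. Optimal solutions can be taken to be deterministic, and their cost is at least $1$. We may assume $r\le m$.

**Independent and correlated distributions.** In *stochastic set cover*, the $X_e$ are independent random subsets of a set $E$ of $Q$ objects, and all of $E$ must be covered. Here $X(S)$ denotes the union of the realizations. We know the probabilities $q_{eu}=\Pr[u\in X_e]$ and can sample each $X_e$.

In *scenario submodular cover*, a scenario $\omega$ is drawn with probability $p_\omega>0$ from an explicit set $M$ of size $s$. Item $e$ then realizes to $X_e(\omega)$.

## 3 Stochastic Set Cover

This section and the next prove Theorem 1.1(a). Part (b) uses a simpler version of the same argument and is proved in Appendix A.

A *state* $\psi=(A,R)$ consists of the unprobed items and the uncovered objects. We work with a relaxed problem, in which a solution may leave objects uncovered and pay a penalty $C$. Let $\mathrm{OPT}_k(A,W)$ be the optimum of this problem with $k$ permutation rounds, items $A$ and objects $W$. Thus
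$$\mathrm{OPT}_0(A,W)=C\cdot\mathbf 1[W\neq\emptyset],\qquad \mathrm{OPT}_r([m],E)\le \mathrm{OPT}_r^{\rm perm}.$$

Put $L=2\ln(5^rQ)$ and $J=\lceil\log_2(C+2)\rceil$. A *block drawn from* $y\in[0,1]^A$ contains each $e\in A$ independently with probability $\min\{1,Ly_e\}$. For $0\le i\le J$, let
$$P_i=\{y\in[0,1]^A: c\cdot y\le 2^{i+1}\}.$$

We define procedures $\Pi_0,\dots,\Pi_r$ recursively. The procedure $\Pi_0(A,R)$ probes nothing. If $R\ne\emptyset$, it names the first object of $R$ as the *witness*. For $k\ge1$, the procedure uses distributions $\mathcal Y_{k,\psi,i}$ and estimates $\widehat V_{k-1}$ that are specified below.

> **Algorithm 1: $\Pi_k(\psi)$**
>
> 1. Independently for $i=0,\dots,J$, draw $y_i\in P_i$ from $\mathcal Y_{k,\psi,i}$ and draw a block $T_i$ from $y_i$. The list for this round is $T_0,T_1,\dots,T_J$. Let $\psi_i=(A_i,R_i)$ denote the state after $T_0,\dots,T_i$.
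> 2. For $i=0,1,\dots$, probe $T_i$. Then, with probability $h_i=\min\{1,\,2^i/\widehat V_{k-1}(\psi_i)\}$, end the round and set $I=i$.
> 3. Run $\Pi_{k-1}(\psi_I)$.

Define the *weights*, the *value* and the *prices* of a state $\psi=(A,R)$ by
$$w_k^\psi(u)=C\cdot\Pr[\Pi_k(\psi)\text{ has witness }u],\qquad V_k(\psi)=w_k^\psi(R),$$
$$g_k^\psi(e)=\mathbf 1[e\in A]\sum_u w_k^\psi(u)\,q_{eu}.$$
The weights are supported on $R$, and $V_k\le C$. Step 3 gives
$$w_k^\psi=\mathbb E\big[w_{k-1}^{\psi_I}\big],\qquad V_k(\psi)=\mathbb E[V_{k-1}(\psi_I)].\tag{1}$$

We require two properties for every $k\ge 1$ and every state $\psi$.

- **(P1)** $V_{k-1}(\psi)+1\le\widehat V_{k-1}(\psi)\le V_{k-1}(\psi)+2$.
- **(P2)** For all $i$ and all $y^*\in P_i$,
$$\mathbb E\big[\mathbf 1[I=i]\;g_{k-1}^{\psi_i}\cdot(y^*-y_i)\big]\le\frac1{r(J+1)}.$$

By (P1) we have $h_J=1$, so $I$ is well defined. Property (P2) says that no fixed vector in $P_i$ collects noticeably more price than $y_i$ does.

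**Lemma 3.1.** The procedure $\Pi_r$ can be implemented in time $(mQc_{\max})^{O(r)}$ so that (P1) and (P2) hold everywhere, with probability at least $1-1/C$ over a random seed fixed in advance.

The proof is in Appendix B. From now on we assume (P1) and (P2). The stopping rule ties the length of a round to the value of its starting state.

**Lemma 3.2.** In $\Pi_k(\psi)$ we have $\sum_i2^i\Pr[I\ge i]\le5(V_k(\psi)+1)$.

*Proof.* If $I>i$, then $h_i<1$ and so $2^i=h_i\widehat V_{k-1}(\psi_i)$. Hence
$$\sum_i2^i\Pr[I>i]\le\sum_i\mathbb E\big[\mathbf 1[I\ge i]\,h_i\widehat V_{k-1}(\psi_i)\big]=\mathbb E\big[\widehat V_{k-1}(\psi_I)\big]\le V_k(\psi)+2.$$
The sum in the statement equals $1+2\sum_i2^i\Pr[I>i]$. ∎

Write $V=V_r([m],E)$. The key lemma shows that $V$ is, up to constants, a lower bound on the optimum.

**Lemma 3.3.** $V\le 2\,\mathrm{OPT}_r^{\rm perm}+4$.

*Proof of Theorem 1.1(a).* If $r>\log_2Q$, use the $O(Q^{1/r}\log Q)$-approximation of [GGN21], which holds even against the fully adaptive optimum. Otherwise $L=O(\log Q)$.

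Run $\Pi_r([m],E)$, with all omitted items appended to the last list. If objects remain when $\Pi_r$ would stop, continue along that list until they are covered. This is a feasible $r$-round solution. The continuation is needed with probability $V/C$, so its expected cost is at most $V$.

Block $T_i$ is independent of the event $I\ge i$, and its expected cost is at most $L2^{i+1}$. By Lemma 3.2, the first round of $\Pi_k(\psi)$ therefore has expected cost at most $10L(V_k(\psi)+1)$. By (1), the expected value of the state at the start of each round is $V$.

The total is at most $10rL(V+1)+V$, which is $O(rL)\cdot\mathrm{OPT}_r^{\rm perm}$ by Lemma 3.3. No run costs more than $C$, so a bad seed adds at most $1$ to the expectation. ∎

## 4 Proof of the Key Lemma (Lemma 3.3)

Suppose that a block drawn from $y$ is probed at state $(A,R)$ and leads to $\psi'=(A',R')$. Define the *mass* of an object $u$ in this block as
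$$\mu(u)=\sum_{e\in A:\;Ly_e<1}y_e\,q_{eu}.$$
Then, for every $k$,
$$\Pr[u\in R']\le e^{-L\mu(u)},\qquad g_k^{\psi'}\cdot y\le\sum_uw_k^{\psi'}(u)\,\mu(u).\tag{2}$$
The first inequality follows from independence. The second holds for every outcome, because $A'$ contains no item with $Ly_e\ge1$.

In Algorithm 1, let $\mu_i$ be the mass in block $T_i$, computed at the state just before that block. For a run of $\Pi_k(\psi)$ with witness $u$, let $\bar\mu$ be the sum of $\mu_I(u)$ over its $k$ rounds. Put $\bar\mu=0$ if there is no witness.

Our error term is $\Lambda_k(\psi)=C\cdot\mathbb E[\bar\mu]$. We have $\Lambda_0=0$, and (2) gives
$$\Lambda_k(\psi)\ge\mathbb E\big[g_{k-1}^{\psi_I}\cdot y_I+\Lambda_{k-1}(\psi_I)\big].\tag{3}$$
We show that the optimum is at least $V-\Lambda_r-1$, and then that $\Lambda_r\le V/2+1$.

### 4.1 A Lower Bound for the Optimum

**Lemma 4.1.** Let $\pi$ be a deterministic $k$-round solution for $(A,W)$, and let $S,T\subseteq A$. Condition on realizations of $S\cup T$ under which the first round of $\pi$ probes only items of $S$. Then the expected cost of $\pi$ after its first round, including any penalty, is at least $\mathrm{OPT}_{k-1}(A\setminus T,\;W\setminus X(S\cup T))$.

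*Proof.* The conditioning fixes the first round, and it does not change the distribution of the other items. Delete $S\cup T$ from the later rounds of $\pi$, and supply the fixed realizations whenever $\pi$ asks for them. The result is a $(k-1)$-round solution on $A\setminus T$. It pays no more than $\pi$ for probes, and it covers $W\setminus X(S\cup T)$ whenever $\pi$ covers $W$. ∎

Let $\psi'$ be the state reached from $(A,R)$ by probing $T$, and let $S\subseteq A$ be fixed. The weights of $\psi'$ vanish on $X(T)$. A union bound over $S\setminus T$ therefore gives
$$\mathbb E\big[w_{k-1}^{\psi'}(W\setminus X(S\cup T))\;\big|\;(X_e)_{e\in T}\big]\ \ge\ w_{k-1}^{\psi'}(W)-g_{k-1}^{\psi'}\cdot\mathbf 1_S.\tag{4}$$

**Lemma 4.2.** For all $0\le k\le r$, all states $\psi=(A,R)$ and all $W\subseteq R$,
$$\mathrm{OPT}_k(A,W)\ge w_k^\psi(W)-\Lambda_k(\psi)-k/r.$$

*Proof.* We use induction on $k$. The case $k=0$ is immediate.

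Let $k\ge1$, and let $\pi$ be optimal for $(A,W)$. Let $Z_1$ be the cost of its first round and $Z_2$ the rest of its cost. Let $S_i$ be the longest prefix of its first list of cost at most $2^{i+1}$. The event $\mathcal E_i=\{Z_1\le2^{i+1}\}$ says that the first round ends within $S_i$, so it is determined by the realizations of $S_i$.

Run $\pi$ and the first round of $\Pi_k(\psi)$ on the same realizations. Put $T_{\le i}=T_0\cup\dots\cup T_i$ and
$$G_i=w_{k-1}^{\psi_i}\big(W\setminus X(S_i\cup T_{\le i})\big)-\Lambda_{k-1}(\psi_i)-\frac{k-1}r.$$
We charge $G_I$ to $Z_2$ when $\mathcal E_I$ holds, and to $Z_1$ otherwise.

*Charging the later rounds.* Fix $i$. Condition on all the randomness used by our round (the vectors, the blocks, and uniform variables that implement the stopping coins) and on the realizations of $S_i\cup T_{\le i}$. This determines $G_i$, the event $\mathcal E_i$, and whether $I=i$.

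On $\mathcal E_i$, Lemma 4.1 and the induction hypothesis at $\psi_i$ show that the conditional expectation of $Z_2$ is at least $G_i$. Since $Z_2\ge0$,
$$\mathbb E[Z_2]\ge\sum_i\mathbb E\big[\mathbf 1[I=i]\,\mathbf 1[\mathcal E_i]\,G_i\big].\tag{5}$$

*Charging the first round.* If $\mathcal E_i$ fails, then $2^{i+1}<Z_1$. Hence $\sum_i2^i\,\mathbf 1[\neg\mathcal E_i]\le Z_1$. By (P1) we also have $h_iG_i\le h_iV_{k-1}(\psi_i)\le2^i$. Therefore
$$\mathbb E[Z_1]\ge\sum_i\mathbb E\big[\mathbf 1[I\ge i]\,h_i\,\mathbf 1[\neg\mathcal E_i]\,G_i\big]=\sum_i\mathbb E\big[\mathbf 1[I=i]\,\mathbf 1[\neg\mathcal E_i]\,G_i\big].\tag{6}$$
The equality holds because, given all realizations, all blocks and $I\ge i$, we stop at $i$ with probability $h_i$.

Now add (5) and (6), and apply (4):
$$\mathrm{OPT}_k(A,W)\ge\mathbb E\big[w_{k-1}^{\psi_I}(W)-g_{k-1}^{\psi_I}\cdot\mathbf 1_{S_I}-\Lambda_{k-1}(\psi_I)\big]-\frac{k-1}r.$$
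Each $\mathbf 1_{S_i}$ is a fixed vector of $P_i$. By (P2), summed over $i$, we may replace $\mathbf 1_{S_I}$ by $y_I$ at a loss of $1/r$. The claim follows from (1) and (3). ∎

### 4.2 An Upper Bound for $\Lambda$

An object with large mass is unlikely to survive and become the witness. To make this precise, let
$$\Gamma_k(\psi,u)=C\cdot\mathbb E\big[\mathbf 1[\Pi_k(\psi)\text{ has witness }u]\;e^{L\bar\mu}\big].$$

**Lemma 4.3.** For $\psi=(A,R)$ we have $\Gamma_k(\psi,u)\le5^k\,(V_k(\psi)+1)\,\mathbf 1[u\in R]$.

*Proof.* The claim is clear if $k=0$ or $u\notin R$. Otherwise,
$$\begin{aligned}
\Gamma_k(\psi,u)&=\sum_i\mathbb E\big[\mathbf 1[I\ge i]\,h_i\,e^{L\mu_i(u)}\,\Gamma_{k-1}(\psi_i,u)\big]\\
&\le5^{k-1}\sum_i2^i\,\mathbb E\big[\mathbf 1[I\ge i]\,e^{L\mu_i(u)}\,\mathbf 1[u\in R_i]\big]\\
&\le5^{k-1}\sum_i2^i\Pr[I\ge i].
\end{aligned}$$
The second line uses induction and the bound $h_i(V_{k-1}(\psi_i)+1)\le2^i$ from (P1). The third line applies (2) after conditioning on $y_i$ and on everything before block $i$. Lemma 3.2 finishes the proof. ∎

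### 4.3 Combining the Bounds

Assume $V>0$, and let $\Lambda=\Lambda_r([m],E)$. A witness exists with probability $V/C$. Conditioned on this event, $\bar\mu$ has mean $\Lambda/V$. Jensen's inequality and Lemma 4.3 give
$$e^{L\Lambda/V}\le\frac1V\sum_u\Gamma_r\big(([m],E),u\big)\le5^rQ\,(1+1/V).$$
So $L\Lambda\le V\ln(5^rQ)+1$, and hence $\Lambda\le V/2+1$. Lemma 4.2 with $W=E$ now gives $\mathrm{OPT}_r^{\rm perm}\ge V/2-2$. This proves Lemma 3.3. ∎

## 5 Scenario Submodular Cover

We now prove Theorem 1.2. The two models are treated side by side.

### 5.1 The Relaxation

A *chain* is a sequence $\vec\omega=(\omega_1,\dots,\omega_{r+1})\in M^{r+1}$. We think of $\sigma=\omega_{r+1}$ as the true scenario, and of $\omega_k$ as the scenario whose plan is followed in round $k$.

A pair $(k,e)\in[r]\times[m]$ *breaks* the chain if $X_e(\omega_j)\ne X_e(\sigma)$ for some $j>k$. For a set $A$ of pairs, define
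$$F_{\vec\omega}(A)=\begin{cases}Q&\text{if some pair in }A\text{ breaks }\vec\omega,\\ f(\{X_e(\sigma):(k,e)\in A\})&\text{otherwise.}\end{cases}$$

This function is monotone and submodular. A breaking pair has marginal value $Q-F_{\vec\omega}(A)$. Any other pair has its marginal value under $f$ until the chain is broken, and zero afterwards. Both quantities are nonincreasing in $A$.

When $F_{\vec\omega}(A)<Q$, define for $y\in[0,1]^{[r]\times[m]}$ the linear form
$$\mathrm{gain}_{\vec\omega,A}(y)=\sum_{k,e}y_{k,e}\,\frac{F_{\vec\omega}(A\cup\{(k,e)\})-F_{\vec\omega}(A)}{Q-F_{\vec\omega}(A)}.$$
We write $y$ as a sequence of $r$ vectors in $[0,1]^m$.

**The set-based program.** The variables are vectors $x_k(\omega)\in[0,1]^m$. We minimize $\sum_\omega p_\omega\sum_kc\cdot x_k(\omega)$ subject to
$$\mathrm{gain}_{\vec\omega,A}\big(x_1(\omega_1),\dots,x_r(\omega_r)\big)\ge1\tag{7}$$
for all chains $\vec\omega$ and all $A$ with $F_{\vec\omega}(A)<Q$.

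**The permutation program.** In this section let $J=\lceil\log_2(2rC)\rceil$. A variable $z_k(\omega)\in[0,C]$ represents the cost of round $k$. For $0\le i\le J$, a vector $x_{k,i}(\omega)\in[0,1]^m$ represents a prefix of the list, and we require $c\cdot x_{k,i}(\omega)\le2^i-1$. We minimize $\sum_\omega p_\omega\sum_kz_k(\omega)$ subject to
$$\sum_{k=1}^r2^{-i_k}z_k(\omega_{k+1})+\mathrm{gain}_{\vec\omega,A}\big(x_{1,i_1}(\omega_1),\dots,x_{r,i_r}(\omega_r)\big)\ge1\tag{8}$$
for all $\vec\omega$ and $A$ as above and all $i_1,\dots,i_r\in\{0,\dots,J\}$.

We call (7) and (8) the *chain inequalities*. Each program has polynomially many variables.

**Lemma 5.1.** The values of the two programs are at most $\mathrm{OPT}_r^{\rm set}$ and $\mathrm{OPT}_r^{\rm perm}$, respectively.

*Proof.* By submodularity, $F_{\vec\omega}(B)=Q$ implies $\mathrm{gain}_{\vec\omega,A}(\mathbf 1_B)\ge1$.

*Set-based model.* Let $S_k(\omega)$ be the set that an optimal solution probes in round $k$ under $\omega$, and let $x_k(\omega)$ be its indicator. Fix a chain and put $B=\{(k,e):e\in S_k(\omega_k)\}$. We must show that $F_{\vec\omega}(B)=Q$, so assume that no pair of $B$ breaks the chain.

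We claim that $\omega_k,\dots,\omega_{r+1}$ produce the same history before round $k$. This is trivial for $k=1$. If it holds for $k$, then all these scenarios use the set $S_k(\omega_k)$ in round $k$. The scenarios $\omega_{k+1},\dots,\omega_{r+1}$ agree on this set, so the claim holds for $k+1$.

In particular $S_k(\omega_k)=S_k(\sigma)$ for all $k$. These sets cover $f$ under $\sigma$, as required.

*Permutation model.* Let $z_k(\omega)$ be the cost of round $k$ under $\omega$. Let $x_{k,i}(\omega)$ indicate the longest prefix $S_{k,i}(\omega)$ of that round's list whose cost is at most $2^i-1$.

Inequality (8) holds if $z_k(\omega_{k+1})\ge2^{i_k}$ for some $k$. Otherwise $z_k(\omega_{k+1})\le2^{i_k}-1$ for all $k$. Repeat the induction with $B=\{(k,e):e\in S_{k,i_k}(\omega_k)\}$.

If $\omega_k,\dots,\omega_{r+1}$ share their history, they use the same list in round $k$. Under $\omega_{k+1}$ the round ends within $S_{k,i_k}(\omega_k)$. The scenarios $\omega_{k+1},\dots,\omega_{r+1}$ agree on this prefix, so they all stop at the same point with the same history. Thus every item probed under $\sigma$ occurs in $B$, and $F_{\vec\omega}(B)=Q$. ∎

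### 5.2 The Algorithm

Now let $L=\lceil2\ln(4Qs^{r+1})\rceil$ and $N=rmL$. Draw $N$ independent uniform triples $(k_t,e_t,\theta_t)\in[r]\times[m]\times[0,1]$. For a vector $x\in[0,1]^m$, put
$$T_k(x)=\{e_t:\ k_t=k\text{ and }\theta_t\le x_{e_t}\}.$$
For the permutation program, let $i_k(\omega)$ be the least $i\ge0$ with $2^{-i}z_k(\omega)\le\frac1{2r}$. Note that $i_k(\omega)\le J$.

A scenario is *compatible* if it agrees with all observations so far. Ties below are broken by a fixed order on $M$.

> **Algorithm 2: rounding**
>
> *Set-based model.* In round $k$, let $\omega_k$ be the compatible scenario that minimizes $c\cdot x_k(\omega)$. Probe $T_k(x_k(\omega_k))$.
>
> *Permutation model.* Let $\omega_1$ be the first scenario. The list in round $k$ consists of the blocks $T_k(x_{k,i}(\omega_k))$ for $i=0,\dots,J$. If $k<r$, stop after the first block $i$ at whose end some compatible scenario $\omega$ has $i_k(\omega)\le i$, and let $\omega_{k+1}$ be that scenario. In round $r$, stop when $f$ is covered or the list ends.

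Once the triples are fixed, this is a deterministic $r$-round strategy, which can be evaluated on all $s$ scenarios. Put $\rho=L$ in the set-based model and $\rho=8rL$ in the permutation model.

**Lemma 5.2.** Consider a point of objective value at most $\beta$ that satisfies all constraints, except possibly the chain inequalities. With probability at least $1/2$, Algorithm 2 yields in polynomial time either a violated chain inequality or a feasible $r$-round solution of expected cost at most $4\rho\beta$.

*Proof of Theorem 1.2.* For $\beta=1,2,4,\dots$, run the ellipsoid method [GLS88] on the feasible region with the added constraint that the objective is at most $\beta$. At each queried point, first check the explicit constraints. If they hold, repeat Lemma 5.2 until one of its two outcomes occurs. Return a violated inequality to the ellipsoid method, or halt with the solution. All inequalities have polynomial bit length.

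A run that does not halt ends after polynomially many queries and certifies that the region is empty. By Lemma 5.1 this cannot happen once $\beta$ is at least the $r$-round optimum. So we halt in expected polynomial time, with a solution of cost at most $8\rho$ times that optimum. ∎

## 6 Proof of the Key Lemma for Correlated Items (Lemma 5.2)

Say that a scenario $\sigma$ *succeeds* if, under $\sigma$, the function is covered

- by the end of round $r$, in the set-based model;
- by the end of block $i_r(\sigma)$ of round $r$, in the permutation model.

### 6.1 A Failure Exposes a Violated Inequality

With each chain $\vec\omega$ we associate a vector $y=(y_1,\dots,y_r)$. In the set-based model, $y_k=x_k(\omega_k)$. In the permutation model, $y_k=x_{k,i_k}(\omega_k)$ with $i_k=i_k(\omega_{k+1})$. For these indices the first sum in (8) is at most $1/2$. So in both models, $\mathrm{gain}_{\vec\omega,A}(y)<1/2$ gives a violated inequality.

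For $0\le t\le N$, let
$$A_t=\{(k_\tau,e_\tau):\ \tau\le t,\ \theta_\tau\le y_{k_\tau,e_\tau}\}.$$
Call the chain *bad* if $F_{\vec\omega}(A_N)<Q$ although $\mathrm{gain}_{\vec\omega,A_t}(y)\ge1/2$ for all $t<N$.

**Lemma 6.1.** With probability at least $3/4$, no chain is bad.

*Proof.* Fix a chain. Its vector $y$ does not depend on the triples. Let $D_t=Q-F_{\vec\omega}(A_t)$ if every $\tau<t$ has $F_{\vec\omega}(A_\tau)<Q$ and $\mathrm{gain}_{\vec\omega,A_\tau}(y)\ge1/2$. Otherwise let $D_t=0$.

Each step adds the pair $(k,e)$ with probability $y_{k,e}/(rm)$. Hence
$$\mathbb E[D_{t+1}\mid\text{the first }t\text{ triples}]\le\Big(1-\frac1{2rm}\Big)D_t.$$
A bad chain has $D_N\ge1$, which has probability at most $Qe^{-L/2}\le1/(4s^{r+1})$. Take a union bound over all chains. ∎

Suppose that no chain is bad and that some $\sigma$ does not succeed. Let $\omega_1,\dots,\omega_r$ be the scenarios chosen by Algorithm 2 under $\sigma$, and consider the chain $(\omega_1,\dots,\omega_r,\sigma)$.

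Its set $A_N$ consists of the pairs $(k,e)$ with $e\in T_k(y_k)$. Each such item has been probed by the end of round $k$. Each $\omega_j$ with $j>k$ is compatible with those observations, so no pair of $A_N$ breaks the chain. As $\sigma$ does not succeed, $F_{\vec\omega}(A_N)<Q$.

The chain is not bad, so one of $A_0,\dots,A_{N-1}$ gives a violated inequality. We find it by checking these $N$ sets.

### 6.2 Bounding the Cost

Fix a scenario $\sigma$ and a round $k$. Condition on all the $k_t$ and on the triples with $k_t<k$. This determines $\omega_k$ and $N_k=|\{t:k_t=k\}|$.

For any vector $x$ determined by this information, the conditional expected cost of $T_k(x)$ is at most $(N_k/m)\,c\cdot x$. Also $\mathbb E[N_k/m]=L$. Finally, $\sigma$ itself is always compatible.

In the set-based model, it follows that $c\cdot x_k(\omega_k)\le c\cdot x_k(\sigma)$. So round $k$ has expected cost at most $L\,c\cdot x_k(\sigma)$.

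In the permutation model, a round $k<r$ ends by block $i_k(\sigma)$, and so does round $r$ if $\sigma$ succeeds. Charge $\sigma$ for blocks $0,\dots,i_k(\sigma)$. The expected charge is at most
$$L\sum_{i=0}^{i_k(\sigma)}(2^i-1)\le8rL\,z_k(\sigma).$$
Indeed, the sum is zero if $i_k(\sigma)=0$, and otherwise $2^{i_k(\sigma)}<4r\,z_k(\sigma)$.

### 6.3 Completing the Proof

Sum these charges over the rounds and average over $\sigma$ with weights $p_\sigma$. The expectation over the triples is at most $\rho\beta$. By Markov's inequality, the average charge is at most $4\rho\beta$ with probability at least $3/4$.

With probability at least $1/2$, this holds and no chain is bad. In that case, if every scenario succeeds, the strategy is feasible and costs at most $4\rho\beta$. If some scenario does not succeed, §6.1 gives a violated inequality. ∎

## 7 Lower Bound for General Submodular Functions

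We prove Theorem 1.3 by reduction from Label Cover. An instance consists of a bipartite graph, an alphabet $\Sigma$, and a nonempty relation $\pi_a\subseteq\Sigma^2$ for each edge $a$. Its value is the largest fraction of edges satisfied by a labeling of the vertices.

By the PCP theorem and parallel repetition [ALMSS98, Raz98], for every $\varepsilon>0$ there is a quasi-polynomial time reduction from SAT to the following problem. Given an instance of size $\nu$, distinguish value $1$ from value at most $\delta=2^{-\log^{1-\varepsilon/2}\nu}$.

Replace the instance by $|\Sigma|$ disjoint copies, which preserves its value. Let $n$ be the resulting number of edges, so that $|\Sigma|\deg(v)\le n$ for every vertex $v$. Put
$$\gamma=\lfloor(128\delta)^{-1/2}\rfloor,\qquad K=16\gamma,\qquad B=\gamma n.$$

### 7.1 Hard Instances

We describe $f$ through $D=Q-f$. Call an integer-valued set function $D\ge0$ a *deficiency* if each decrement $D(S)-D(S\cup\{x\})$ is nonnegative and nonincreasing in $S$. Then $f=D(\emptyset)-D$ is monotone and submodular. Sums and products of deficiencies are deficiencies, and so is the indicator of avoiding a fixed set.

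The ground elements are pairs consisting of an item and one of its values. All items are independent.

**Pointers.** Given deficiencies $D_1,\dots,D_d$, add a unit-cost *pointer* item with a uniform value in $[d]$, and define
$$D(S)=\mathbf 1[S\text{ has no value of the pointer}]+\sum_{a=1}^dD_a(S)\,\mathbf 1[S\text{ has no value of the pointer other than }a].$$
This is a deficiency. On a set of realizations, it vanishes exactly when the pointer has been probed and the $D_a$ that it selects vanishes.

**The two-round instance.** There are two further kinds of items.

- For each vertex $v$ and label $\alpha$, a *label item* $Y_{v,\alpha}$ costs $\deg(v)$ and is uniform on $\mathbb Z_K$.
- For each edge $a=vv'$, pair $(\alpha,\alpha')\in\pi_a$ and $j\in\mathbb Z_K$, a deterministic *final item* costs $n$. It is *correct* if $j=Y_{v,\alpha}+Y_{v',\alpha'}$.

Fix an edge $a$. Its two ends have $t=2|\Sigma|$ label items. Let $b=K|\pi_a|+2$. For a set $S$ of ground elements, let $\ell$ count the values of these label items in $S$, and let $z$ count the final items of $a$ in $S$. Define
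$$D_a(S)=\begin{cases}(t-\ell)\,b-z&\text{if }\ell<t,\\ \mathbf 1[S\text{ has no correct final item of }a]&\text{if }\ell=t,\\ 0&\text{if }\ell>t.\end{cases}$$
In the middle case, correctness is judged from the values in $S$. If $S$ does not have exactly one value for each of the $t$ items, no final item counts as correct.

**Lemma 7.1.** $D_a$ is a deficiency.

*Proof.* The decrement from adding a label value equals $b$ if $\ell\le t-2$. It lies in $[1,b]$ if $\ell=t-1$, lies in $\{0,1\}$ if $\ell=t$, and is $0$ if $\ell>t$. So it does not increase when $S$ gains a label value.

The decrement from adding a final item is $1$ if $\ell<t$ and $0$ if $\ell>t$. If $\ell=t$, it is $1$ when the item is correct and $S$ has no correct item, and $0$ otherwise. So it does not increase when $S$ gains any element.

The condition for a pair of elements is symmetric in the two elements, so all pairs have been checked. ∎

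Combine the functions $D_a$ with a pointer, and call the result $\mathcal I_2$. To cover it, one must probe the pointer, all label items at the ends of the selected edge, and a correct final item of that edge.

**More rounds.** Obtain $\mathcal I_{k+1}$ by combining $8rB$ disjoint copies of $\mathcal I_k$ with a new pointer. For fixed $r$, the instance $\mathcal I_r$ has $m,Q,c_{\max}\le\mathrm{poly}(\nu)$, and $f$ can be evaluated in polynomial time.

### 7.2 Analysis of the Reduction

**Lemma 7.2.** If the Label Cover value is $1$ and $n\ge r$, then $\mathrm{OPT}_r^{\rm set}(\mathcal I_r)\le6n$.

*Proof.* Use $r-2$ rounds to follow the pointers to a copy of $\mathcal I_2$. In the next round, probe its pointer and the label items of a satisfying labeling, at cost $1+2n$. This identifies the edge and a correct final item. In the last round, probe that item and all label items at the two ends, at cost at most $3n$. ∎

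**Lemma 7.3.** If the value is at most $\delta$, then $\mathrm{OPT}_r^{\rm perm}(\mathcal I_r)\ge B/2$.

*Proof.* Let $\phi_k$ be the largest probability with which a $k$-round permutation strategy covers $\mathcal I_k$ at cost at most $B$. It suffices to show $\phi_r\le1/2$. Fix a deterministic strategy, and let $T$ be the longest prefix of its first list of cost at most $B$.

*Two rounds.* Let $T_v$ be the set of labels of $v$ whose items lie in $T$. Then
$$\sum_{\text{edges }vv'}(|T_v|+|T_{v'}|)\le\gamma n.$$
So all but a $1/8$ fraction of the edges have $|T_v|\,|T_{v'}|\le16\gamma^2$.

Call an edge $a=vv'$ *served* if $\pi_a$ meets $T_v\times T_{v'}$. Labeling each $v$ uniformly from $T_v$ shows that the fraction of served edges is at most $1/8+16\gamma^2\delta\le1/4$.

Condition on the pointer selecting a given unserved edge, and on the realizations of $T$. A run of cost at most $B$ ends its first round within $T$, so its second list is now determined. The final items that it can probe therefore lie in a fixed set of size at most $2\gamma$.

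The correctness of each final item of the selected edge depends on a label item outside $T$, so it has probability $1/K$. Thus $\phi_2\le1/4+2\gamma/K=3/8$.

*One more round.* In $\mathcal I_{k+1}$, the prefix $T$ meets at most $B$ of the $8rB$ copies. Suppose that the pointer selects a copy disjoint from $T$, and condition on all items outside that copy. If the first round does not end within $T$, the cost exceeds $B$. Otherwise the remaining rounds form a $k$-round strategy for that copy.

Hence $\phi_{k+1}\le\phi_k+\frac1{8r}$, and so $\phi_r\le1/2$. ∎

*Proof of Theorem 1.3.* Since $\mathrm{OPT}_r^{\rm perm}\le\mathrm{OPT}_r^{\rm set}$, the two lemmas give a gap of $\gamma/12$ in both models. We have $\log Q=O(\log\nu)$, so for large $\nu$ this gap exceeds $2\cdot 2^{\log^{1-\varepsilon}Q}$. Costs are polynomially bounded, so the expected cost of an algorithm can be estimated by simulation. An algorithm with the stated ratio would therefore decide the Label Cover problem in randomized polynomial time. ∎

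## 8 Applications

### 8.1 Stochastic Set Cover

Theorem 1.1 applies directly to the sensor problem of §1. For any fixed number of deployment batches, it gives a plan that always covers the region and is within a logarithmic factor of the best such plan.

### 8.2 Optimal Decision Tree

One of $s$ hypotheses must be identified using tests with arbitrary costs. Let $f$ be the number of eliminated hypotheses, truncated at $Q=s-1$. For any prior, Theorem 1.2(a) gives an $O(r\log s)$-approximation to the best strategy with $r$ batches of tests.

This includes $r$-stage group testing with a prior over an explicit list of possible defective sets and an explicit list of allowed pools.

### 8.3 Shared Filter Evaluation

Here one must evaluate conjunctive queries over independent Boolean filters [MSW07]. Create an object $(j,i)$ for each query $j$ and each filter $i$ in that query.

If filter $i$ is true, it covers all objects $(j,i)$. If it is false, it covers all objects of all queries that contain it. A query is decided exactly when its objects are covered. So Theorem 1.1 applies, with $Q$ equal to the total size of the queries.

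### 8.4 Correlated Knapsack Cover

Items have correlated nonnegative integer rewards, and a total reward of $Q$ must be collected. The total reward truncated at $Q$ is submodular, so Theorem 1.2 applies. The running time is polynomial in $\log Q$.

## Appendix A: Set-Based Rounds for Stochastic Set Cover

We prove Theorem 1.1(b). Put $L=1+2\ln(QC)$.

Say that $e$ *surely covers* $u$ if $q_{eu}=1$. By independence, a fixed set of items covers $W$ with probability one exactly when it surely covers every object of $W$. So in every reachable state $(A,R)$, each object of $R$ is surely covered by an item of $A$. We consider only states with this property.

Let $\mathrm{OPT}_k(A,W)$ now be the least expected cost of covering $W$ with certainty in $k$ set-based rounds. Lemma 4.1 holds for $k\ge2$ with the same proof.

**The last round.** The procedure $\Pi_1(\psi)$ runs greedy set cover on the surely covered sets and probes the result. Dual fitting [Chv79] gives weights $w_1^\psi\ge0$ on $R$ with two properties:

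- every $e\in A$ surely covers weight at most $c_e$;
- the greedy cost is at most $(1+\ln Q)\,w_1^\psi(R)$.

Hence $w_1^\psi(W)\le\mathrm{OPT}_1(A,W)\le C$ for all $W\subseteq R$. To match the notation of §3, let $\Pi_1$ name $u$ as the witness with probability $w_1^\psi(u)/C$.

**Earlier rounds.** For $k\ge2$, the procedure $\Pi_k(\psi)$ draws $y\in[0,1]^A$ and probes one block drawn from $y$. It then runs $\Pi_{k-1}$ on the resulting state $\psi'$. The distribution of $y$ is chosen as in Appendix B so that
$$\mathbb E\big[(g_{k-1}^{\psi'}-c)\cdot(y^*-y)\big]\le1/r\qquad\text{for all }y^*\in[0,1]^A.\tag{9}$$

**Analysis.** Define $\Lambda_k$ and $\Gamma_k$ as in §4, using the $k-1$ blocks of a run. Let $Y_k(\psi)$ be the expected sum of $c\cdot y$ over these blocks. We claim that
$$\mathrm{OPT}_k(A,W)\ge w_k^\psi(W)+Y_k(\psi)-\Lambda_k(\psi)-k/r.$$

This holds for $k=1$. For $k\ge2$, let $S$ be the first batch of an optimal solution. Lemma 4.1, the induction hypothesis and (4) give
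$$\mathrm{OPT}_k(A,W)\ge\mathbb E\big[w_{k-1}^{\psi'}(W)-(g_{k-1}^{\psi'}-c)\cdot\mathbf 1_S+Y_{k-1}(\psi')-\Lambda_{k-1}(\psi')\big]-\frac{k-1}r.$$
Replace $\mathbf 1_S$ by $y$ using (9), and apply (1) and (3). This proves the claim.

Induction and (2) give $\Gamma_k(\psi,u)\le C\cdot\mathbf 1[u\in R]$. Write $V,Y,\Lambda$ for the values at the initial state with $k=r$. Jensen's inequality, used as in §4.3, gives
$$L\Lambda\le V\ln(QC/V)\le V\ln(QC)+1$$
when $V>0$, and $\Lambda=0$ when $V=0$. Thus $\Lambda\le V/2+1$, and the claim yields $Y+V/2\le\mathrm{OPT}_r^{\rm set}+2$.

The expected cost of $\Pi_r$ is at most $LY+(1+\ln Q)V=O(\log(QC))\cdot\mathrm{OPT}_r^{\rm set}$. As before, a bad seed adds at most $1$. ∎

## Appendix B: Estimating Values and Prices

We prove Lemma 3.1 and obtain (9). We use the following guarantee for online gradient ascent [Zin03]. Let $P\subseteq[0,1]^m$ be a closed convex set with efficient projection. The method chooses points $y^1,\dots,y^N\in P$, and after choosing $y^t$ it receives an arbitrary vector $d^t\in[-C,C]^m$. It ensures that
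$$\frac1N\sum_td^t\cdot(y^*-y^t)\le\frac{mC}{\sqrt N}\qquad\text{for all }y^*\in P.$$

Suppose that $\Pi_{k-1}$ has been constructed. We construct $\Pi_k$.

**Values.** $V_{k-1}(\psi)$ is the mean of a $\{0,C\}$-valued variable, which we sample by simulating $\Pi_{k-1}(\psi)$ on fresh realizations. Estimate it within $1/2$ and add $3/2$. This gives (P1). Even an inaccurate estimate gives $\widehat V_{k-1}\le C+2$, so the round always ends.

**Prices.** Put $\eta=1/(r(J+1))$. For a state $\psi$, construct $\mathcal Y_{k,\psi,i}$ for $i=0,1,\dots,J$ in this order. The vector
$$\Phi(y)=\mathbb E\big[\mathbf 1[I=i]\;g_{k-1}^{\psi_i}\ \big|\ y_i=y\big]$$
depends only on $y$, the earlier distributions, $\widehat V_{k-1}$ and $\Pi_{k-1}$.

To sample it, simulate the round through block $i$. If $I=i$, also simulate $\Pi_{k-1}(\psi_i)$. If this produces a witness $u$, output the vector with entries $C\,q_{eu}\mathbf 1[e\in A_i]$. In all other cases output zero. The sample is unbiased and lies in $[0,C]^A$.

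Run gradient ascent on $P_i$ for $N=\lceil(2mC/\eta)^2\rceil$ steps, where $d^t$ estimates $\Phi(y^t)$ within $\eta/(2m)$ in each coordinate. Let $\mathcal Y_{k,\psi,i}$ be uniform on the iterates. The left side of (P2) is then
$$\frac1N\sum_t\Phi(y^t)\cdot(y^*-y^t)\le\eta.$$
For (9), use $P=[0,1]^A$, $\eta=1/r$ and $\Phi(y)=\mathbb E[g_{k-1}^{\psi'}\mid y]-c$.

**Consistency and running time.** For each $k$, draw two independent random strings in advance, one for the value estimates and one for the price estimates. Reuse them at every state, with disjoint portions for the different estimates made at one state. Then $\widehat V_{k-1}$ and $\mathcal Y_{k,\psi,i}$ are fixed functions of the state, which we compute on demand.

There are at most $2^{m+Q}$ states. Apply Hoeffding's inequality to each estimate, conditioned on the randomness used before it in this construction, and take a union bound. With $\mathrm{poly}(m,Q,C)$ samples per estimate, all estimates at all levels and states are accurate with probability at least $1-1/C$.

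One run of $\Pi_k$ performs $\mathrm{poly}(m,Q,C)$ operations and that many runs of $\Pi_{k-1}$. The total time is therefore $(mQc_{\max})^{O(r)}$. ∎
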